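# Casimir forces between static impurities of arbitrary strength in a weakly interacting Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground-state energy of a dilute two- or three-dimensional Bose gas with several static impurities, keeping the full nonlinear deformation of the condensate in both the mean-field and the one-loop terms. For finite-range potentials of any sign and strength we prove that this energy has no singularities. We also prove that the induced interaction decays as $R^{-2D-1}$, with a coefficient fixed exactly by two one-impurity response constants. At large distances identical impurities always attract, while an attractive and a repulsive one always repel. Near a three-dimensional resonance the coefficient is found in closed form.

## I. Introduction

A foreign atom in a Bose condensate surrounds itself with a cloud of host particles, and cold-atom experiments now reach the regime in which this cloud is strongly developed [1,2]. For a heavy impurity, the repulsion between bosons keeps the cloud finite even at a scattering resonance [3–5]. Overlapping clouds produce an induced interaction [6]. In three dimensions this interaction has been studied at strong coupling with the Gross–Pitaevskii equation [7–9], which gives an exponential decay beyond the coherence length $\xi$.

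Panochko and Pastukhov [10] included quantum fluctuations and calculated the energy of static impurities in $D=2$ and $D=3$ through one loop. They linearized the equation for the classical field. The resulting energies have poles when the scattering length $a_I$ is comparable to $\xi$ or to the distance between the impurities.

At large distances the fluctuations dominate, because they generate a power-law Casimir force. In one dimension this force is known beyond weak coupling [11,12]. In three dimensions Fujii, Hongo and Enss [13] obtained an $R^{-7}$ attraction to second order in the impurity coupling, and left the nonperturbative problem open. Related two-phonon potentials have been derived for nucleons in a pion superfluid [14] and for defects in a lattice [15].

The purpose of this paper is to treat the one-loop problem of Ref. [10] without linearizing the condensate and without expanding in the impurity coupling. We prove that the poles are absent, and we obtain the long-distance interaction in both dimensions with an error bound. The zero-temperature result of Ref. [13] for a dilute Bose gas is its weak-coupling limit. The factorization of determinants that we use comes from the scattering theory of the Casimir effect [16,17].

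## II. Formulation

### A. Model

We consider bosons of mass $m$ at zero temperature in $D=2,3$, with the Euclidean action

$$
S=\int d\tau\, d\mathbf r\left\{\psi^*\Big(\partial_\tau-\frac{\hbar^2\nabla^2}{2m}-\mu+\Phi\Big)\psi+\frac{g_{B,\Lambda}}2|\psi|^4\right\},\qquad 
\Phi(\mathbf r)=\sum_{j=1}^{\mathcal N}\Phi_j(|\mathbf r-\mathbf r_j|). \tag{1}
$$

Each $\Phi_j$ is bounded and vanishes beyond a radius $b$. It may change sign, support bound states or be resonant, so every value of $a_I$ is allowed. A finite range replaces the pseudopotential of Ref. [10], because in three dimensions a $1/r$ singularity of the classical field makes the quartic term infinite [8].

The bare coupling is

$$
g_{B,\Lambda}^{-1}=g_B^{-1}-\int_{k<\Lambda}\frac{d^Dk}{(2\pi)^D}\frac1{2\varepsilon_k+2\mu},\qquad \varepsilon_k=\frac{\hbar^2k^2}{2m}.
$$

We write $n=\mu/g_B$, $c=\sqrt{\mu/m}$ and $\xi=\hbar/mc$. The loop expansion is in powers of $1/(n\xi^D)$. The energy of the impurities at fixed boson number equals the shift of the grand potential at fixed $\mu$ [10].

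Unless units are displayed, we set $\hbar=2m=2\mu=1$. Then $c=1$, and lengths are measured in units of $\xi/2$.

### B. Loop expansion around the exact condensate

Let the classical field be $\psi_0=\sqrt n\,\phi$, and put $\rho=\phi^2$. The mean-field energy is $n\min\mathcal E$, where

$$
\mathcal E[\phi]=\int\Big[|\nabla\phi|^2+\Phi\rho+\tfrac14(\rho-1)^2\Big]. \tag{2}
$$

The minimizer satisfies

$$
-\nabla^2\phi+\Phi\phi+\tfrac12(\rho-1)\phi=0,\qquad \phi\to1\ \text{at infinity}. \tag{3}
$$

Phase and amplitude fluctuations are governed by

$$
L=-\nabla^2+U,\qquad M=L+\rho,\qquad U=\nabla^2\phi/\phi .
$$

These operators depend on the impurities only through $\phi$. At imaginary frequency $\omega>0$ define

$$
\hat K=\begin{pmatrix}M&\omega\\ \omega&-L\end{pmatrix}=\hat K_A+\frac\rho2,\qquad 
\hat K_A=A\sigma_z+\omega\sigma_x,\qquad A=L+\frac\rho2 .
$$

Let $G$ and $G_A$ be the inverses of $\hat K$ and $\hat K_A$ for $\phi=1$. The deviations from the uniform operators are

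$$
W=\mathrm{diag}(U+\rho-1,\,-U),\qquad W_A=\Big(U+\frac{\rho-1}2\Big)\sigma_z .
$$

The energy through one loop is

$$
\Delta E_{\mathcal N}=n\,\mathcal E[\phi]+\int_0^\infty\frac{d\omega}{2\pi}F(\omega;\phi), \tag{4}
$$

$$
\begin{aligned}
F={}&\ln{\det}_2(1+GW)-\ln{\det}_2(1+G_AW_A)\\
&+\int d\mathbf r\int\frac{d^Dk}{(2\pi)^D}\left\{\mathrm{tr}\big[G(k)W(\mathbf r)-G_A(k)W_A(\mathbf r)\big]+\frac{\rho^2(\mathbf r)-1}{4[(k^2+\frac12)^2+\omega^2]}\right\}.
\end{aligned}\tag{5}
$$

Here $\det_2$ is the determinant with its first-order trace removed [18], and that trace is restored in the second line. Equation (5) is the usual Bogoliubov zero-point energy. The determinant of $\hat K_A$ supplies the normal-ordering constant $\frac12\mathrm{Tr}A$, and the last term comes from the renormalization of $g_B$. Another subtraction point would add a finite multiple of $\int(\rho^2-1)$, which affects none of the statements below.

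### C. Response of a single impurity

Let $\rho$ be the exact profile around one impurity. We associate two volumes with it:

$$
\alpha=-\min_{w\to1}\int\Big[(1-\rho w)^2+\rho|\nabla w|^2\Big], \tag{6}
$$

$$
\beta=\min_{\chi}\int\Big[(\rho-1)(1+2\partial_1\chi)+\rho|\nabla\chi|^2\Big]. \tag{7}
$$

The constant $\alpha$ is the excess compressibility. The minimizer in Eq. (6) obeys $M(\phi w)=\phi$, and $\alpha=\int(\rho w-1)$. Differentiating the equation for $\psi_0$ gives $M\partial_\mu\psi_0=\psi_0$. Hence

$$
\alpha=\partial\Delta N/\partial n\quad\text{at fixed }g_B,\qquad \Delta N=n\int(\rho-1),
$$

where $\Delta N$ is the number of bosons in the cloud.

The constant $\beta$ is the polarizability of the cloud in a uniform superflow. Taking $\chi=0$, or minimizing pointwise over $\nabla\chi$, gives the classical bounds for an inhomogeneous conductor:

$$
\int(1-\rho^{-1})\le\beta\le\int(\rho-1). \tag{8}
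$$

Three further inequalities hold at every coupling.

*Any nonzero potential.* The minimum in Eq. (6) is attained, and it vanishes only if $\rho\equiv1$. Thus $\alpha<0$.

*Repulsive potentials.* If $\Phi\ge0$, then $\rho\le1$ (Appendix, part 1). The trial function $w=1$ gives $|\alpha|\le\int(1-\rho)^2\le\int(1-\rho)\le-\beta$. Therefore

$$
\beta<0,\qquad 0<\alpha/\beta\le1. \tag{9}
$$

*Attractive potentials.* If $\Phi\le0$, then $\rho\ge1$. The trial function $w=1/\rho$ gives $|\alpha|\le4\int|\nabla\phi|^2/\rho^2$. Multiplying Eq. (3) by $\phi^{-3}$ and integrating, we find

$$
3\int\frac{|\nabla\phi|^2}{\rho^2}=\frac12\int(1-\rho^{-1})+\int\frac{\Phi}{\rho}\le\frac\beta2 .
$$

Therefore

$$
\beta>0,\qquad -\tfrac23\le\alpha/\beta<0. \tag{10}
$$

## III. Results

The two general results below are proved in the Appendix. Their constants depend on $\mathcal N$, $b$ and the bound on $|\Phi_j|$, but not on the positions.

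**Result 1 (no singularities).** Equation (3) has exactly one solution that is bounded, bounded away from zero, and has $\phi-1$ integrable. Both terms in Eq. (4) are finite for this solution, and both are Lipschitz continuous in $\Phi$ in the $L^1$ norm.

In particular, the energy is continuous in all positions and coupling strengths, including through scattering resonances. The poles found in Ref. [10] do not occur for any potential in our class.

**Result 2 (long-distance law).** Let $R_{ij}=|\mathbf r_i-\mathbf r_j|$ and $R=\min_{i<j}R_{ij}$. Let $V$ be $\Delta E_{\mathcal N}$ minus the sum of the one-impurity energies. There are constants $p$ and $\gamma>0$ such that, as $R\to\infty$,

$$
V=-\hbar c\,C_D\sum_{i<j}\frac{Q_{ij}}{R_{ij}^{2D+1}}+O\!\left(\frac{\ln^pR}{R^{2D+2}}\right)+O\big(ne^{-\gamma R}\big), \tag{11}
$$

where $C_3=1/(128\pi^3)$, $C_2=9/(4096\pi)$ and

$$
Q_{ij}=3\alpha_i\alpha_j+(2D+1)(\alpha_i\beta_j+\alpha_j\beta_i)+(4D^2+4D-5)\beta_i\beta_j . \tag{12}
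$$

The last term in Eq. (11) is the entire mean-field interaction.

The sign of the leading term follows from

$$
3Q_{ij}=[3\alpha_i+(2D+1)\beta_i][3\alpha_j+(2D+1)\beta_j]+8(D-1)(D+2)\beta_i\beta_j .
$$

For identical impurities this is a positive definite form in $(\alpha,\beta)$, and $\alpha\ne0$. **Identical impurities therefore always attract**, and no tuning of the potential can cancel the tail.

If each of two potentials has a definite sign, Eqs. (9) and (10) show that $Q_{ij}$ has the sign of $\beta_i\beta_j$. **Potentials of equal sign attract and potentials of opposite sign repel, at every strength.**

### A. 3D case

For two impurities the leading term is

$$
V\simeq-\frac{\hbar c}{128\pi^3R^7}\Big[3\alpha_1\alpha_2+7(\alpha_1\beta_2+\alpha_2\beta_1)+43\beta_1\beta_2\Big]. \tag{13}
$$

The ratio $Q_{12}/\beta_1\beta_2$ increases with each $\alpha_j/\beta_j$ in the range allowed by Eqs. (9) and (10). For potentials of definite sign it therefore lies between $35$ and $60$.

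Two known limits check Eq. (13).

For a weak potential, $\rho-1=O(\Phi)$, so $\alpha=O(\Phi^2)$. Integrating Eq. (3) and using Eq. (8) gives $\beta=-g_I/\mu+O(\Phi^2)$, with $g_I=\int\Phi$. Then $V\simeq-43\hbar g_I^2/(128\pi^3m^2c^3R^7)$, in agreement with Ref. [13].

A rigid sphere of radius $b$ in an ideal compressible fluid has $\alpha=-4\pi b^3/3$ and $\beta=3\alpha/2$. Formal substitution gives $-161\hbar c\,b^6/(96\pi R^7)$, the scalar Casimir energy of two Neumann spheres [17].

The coefficient can also be evaluated across a resonance. Let $\Phi_b=b^{-2}\mathcal V(r/b)\le0$ be tuned to its first zero-energy resonance. Its zero-energy solution $h>0$ is normalized by $h=1/r$ for $r\ge b$. Take $\Phi=(1+\lambda)\Phi_b$ and define, in our units,

$$
\frac1{r_*}=\frac1{4\pi}\int h^4,\qquad \frac1{a_I}=-\frac\lambda{4\pi}\int\Phi_bh^2 .
$$

Here $r_*\propto b$ is the range parameter of Refs. [3,4], and $1/a_I$ is the inverse scattering length to first order in $\lambda$. The amplitude $q$ of the cloud, familiar from the one-polaron problem [3,4], is the positive root of

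$$
\frac{2q^3}{r_*\xi^2}=1+\frac q{a_I}. \tag{14}
$$

**Result 3 (resonant impurities).** Let $b/\xi\to0$ with $(r_*\xi^2)^{1/3}/a_I$ bounded. Then

$$
\beta=2\pi q\xi^2[1+o(1)],\qquad \frac\alpha\beta=x+o(1),\qquad x=-\frac{1+q/a_I}{3+2q/a_I}. \tag{15}
$$

The tail between two such impurities is therefore

$$
V\simeq-\frac{\hbar c\,q^2\xi^4}{32\pi R^7}\,(43+14x+3x^2). \tag{16}
$$

On the weakly attractive side $q\to-a_I$ and $x\to0$, which reproduces Ref. [13]. At unitarity $x=-1/3$, so the factor $43$ becomes $116/3$:

$$
V\simeq-\frac{29\,\hbar c}{24\pi}\Big(\frac{r_*\xi^2}2\Big)^{2/3}\frac{\xi^4}{R^7}. \tag{17}
$$

Far on the bound side $x\to-1/2$, and the factor tends to $147/4$.

The compressibility coupling is of higher order for a weak potential in a dilute Bose gas, but near the resonance it is of the same order as the superflow coupling. In these formulas $R\to\infty$ is taken before $b/\xi\to0$. Their physical use requires that the gas remain dilute inside the cloud [3].

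### B. 2D case

In two dimensions the interaction has a longer range:

$$
V\simeq-\frac{9\hbar c}{4096\pi R^5}\Big[3\alpha_1\alpha_2+5(\alpha_1\beta_2+\alpha_2\beta_1)+19\beta_1\beta_2\Big]. \tag{18}
$$

For potentials of definite sign, $Q_{12}/\beta_1\beta_2$ lies between $41/3$ and $32$. For two identical weak potentials,

$$
V\simeq-\frac{171\,\hbar c\,g_I^2}{4096\pi\mu^2R^5}.
$$

In both dimensions, at fixed $\Phi$ in our units, Eq. (11) shows that the fluctuation term dominates beyond a distance of order $\xi\ln(n\xi^D)$.

## IV. Conclusions

We have analysed the one-loop energy of static impurities around the exact nonlinear condensate. For finite-range potentials of arbitrary strength we found that: *i)* the energy is free of singularities; *ii)* the long-distance interaction is given by Eq. (11), which requires only the one-impurity profiles; *iii)* its sign obeys the rules of Sec. III; *iv)* its coefficient near a three-dimensional resonance is given by Eq. (16).

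These statements concern the loop expansion through first order at zero temperature. We have not estimated higher loops, and the proofs do not cover strictly zero-range potentials.

## V. Appendix

Below, $\|\cdot\|_p$ is the $L^p$ norm, $\|\cdot\|_*=\|\cdot\|_1+\|\cdot\|_2$, and $C$ denotes constants independent of the positions. We use standard elliptic estimates [19].

Let $Y_\kappa$ be the kernel of $(-\nabla^2+\kappa^2)^{-1}$. In both dimensions $|Y_\kappa|\le Y_{\mathrm{Re}\,\kappa}$ when $\mathrm{Re}\,\kappa>0$.

### 1. The condensate profile

The functional (2) is coercive and weakly lower semicontinuous on $\phi\ge0$, $\phi-1\in H^1$. It therefore has a minimizer, which solves Eq. (3). Truncating the minimizer shows that $\rho\le1+2\|\Phi\|_\infty$. It also shows that $\rho\le1$ if $\Phi\ge0$, and $\rho\ge1$ if $\Phi\le0$.

Comparison with $\phi=1$ gives $\int(\rho-1)^2\le C$. Every ball of a fixed large radius thus contains a point with $\rho\ge\frac12$, and Harnack's inequality gives $\phi\ge1/C$.

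Outside the potentials, $\eta=\phi-1$ satisfies $-\nabla^2\eta+\frac12\phi(\phi+1)\eta=0$. The maximum principle and interior estimates yield

$$
|\eta|+|\nabla\eta|+|\nabla^2\eta|\le C\sum_je^{-\gamma|\mathbf r-\mathbf r_j|}. \tag{19}
$$

Call a profile *admissible* if $1/C\le\phi\le C$ and $\|\phi-1\|_1+\|\nabla^2\phi\|_1+\|\nabla^2\phi\|_\infty\le C$. Admissible profiles form a convex set and are uniformly bounded in $C^{1,1/2}$. We give this set the distance

$$
d(\phi,\tilde\phi)=\|\phi-\tilde\phi\|_1+\|\nabla^2(\phi-\tilde\phi)\|_1 .
$$

Suppose that an admissible $\tilde\phi$ leaves a residual $\mathcal R$ on the right-hand side of Eq. (3). Then $f=\tilde\phi/\phi$ obeys

$$
-\nabla\cdot(\rho\nabla f)+\tfrac12\rho^2f(f+1)(f-1)=\phi\mathcal R .
$$

Multiplying by $\mathrm{sgn}(f-1)$ and integrating gives $\|f-1\|_1\le C\|\mathcal R\|_1$. Subtracting the equations for $\phi$ and $\tilde\phi$ then gives

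$$
d(\phi,\tilde\phi)\le C\|\mathcal R\|_1. \tag{20}
$$

This proves uniqueness and Lipschitz dependence on $\Phi$. Integration by parts shows that $\mathcal E$ is Lipschitz in $d$.

### 2. The one-loop term

Let $\phi$ be admissible. The identity $\langle\phi\theta,L\phi\theta\rangle=\int\rho|\nabla\theta|^2$ gives $M,A\ge1/C$. By the maximum principle $M^{-1}$ is bounded on $L^\infty$, and by duality it is bounded on $L^1$.

Eliminating the amplitude component of a source $s=(s_u,s_v)$, we obtain

$$
\langle s',\hat K^{-1}s\rangle=\langle s_u',M^{-1}s_u\rangle-\langle\hat s',\mathcal S^{-1}\hat s\rangle, \tag{21}
$$

where $\mathcal S=L+\omega^2M^{-1}$ and $\hat s=s_v-\omega M^{-1}s_u$.

Since $\nabla\rho$ is bounded,

$$
\langle\phi\theta,M^{-1}\phi\theta\rangle=\max_z\int\Big[2\theta z-\rho|\nabla(z/\rho)|^2-z^2\Big]\ge C^{-1}\langle\theta,(1-\nabla^2)^{-1}\theta\rangle .
$$

Hence $\mathcal S^{-1}\le C\phi\,[k^2+\omega^2/(1+k^2)]^{-1}\phi$ as quadratic forms. In particular $\|\hat K^{-1}\|\le C(\omega^2+\omega^{-2})$.

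Fix a large $\omega_1$ and put $l_\omega=1+|\ln\omega|$. Splitting the Fourier integral at $k=1$ gives, for $\omega\le\omega_1$,

$$
|\langle s',\mathcal S^{-1}s\rangle|\le Cl_\omega\|s'\|_*\|s\|_*,\qquad 
|\langle s',\hat K^{-1}s\rangle|\le Cl_\omega\|s'\|_*\|s\|_* . \tag{22}
$$

The operators $GW$ and $G_AW_A$ are Hilbert–Schmidt. Their determinants in Eq. (5) are real and nonzero, so they are positive by continuity from $\phi=1$. Along a straight segment of admissible profiles,

$$
\dot F=\int\Big\{\mathrm{tr}\big[\sigma_z(\hat K^{-1}-\hat K_A^{-1})\big]\Big(\dot U+\frac{\dot\rho}2\Big)+\big[\mathrm{tr}\,\hat K^{-1}+I\rho\big]\frac{\dot\rho}2\Big\}. \tag{23}
$$

The traced kernels are taken at coinciding points, and

$$
I=\int\frac{d^Dk}{(2\pi)^D}\frac1{(k^2+\frac12)^2+\omega^2}.
$$

Also $\|\dot U\|_1+\|\dot\rho\|_1\le Cd$, where $d$ is the distance between the endpoints. It remains to bound the two coefficients in Eq. (23).

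*Low frequencies, $\omega\le\omega_1$.* The part of $G$ with $k<1$ is bounded pointwise by $Cl_\omega$, and the remainder is bounded in $L^2$. Thus $\|WG(\cdot,\mathbf r)\|_*\le Cl_\omega$. Insert this bound and Eq. (22) in

$$
\hat K^{-1}-G=-GWG+GW\hat K^{-1}WG .
$$

The diagonal of the left-hand side is then $O(l_\omega^3)$. The same argument gives $O(1)$ for $\hat K_A^{-1}-G_A$. The remaining uniform terms in Eq. (23) are $O(l_\omega)$.

*High frequencies, $\omega\ge\omega_1$.* Expand both resolvents around $-\nabla^2\sigma_z+\omega\sigma_x$. Its inverse has the kernel $\sigma_z\mathrm{Re}\,Y-\sigma_x\mathrm{Im}\,Y$, with $Y=Y_{\sqrt{i\omega}}$. The square of this matrix is $|Y|^2$ times the identity.

The perturbations are bounded. A term with $j\ge3$ propagators is therefore at most

$$
C^j\int d^Dk\,(k^2+\omega/2)^{-j},
$$

and the sum of these terms is $O(\omega^{D/2-3})$.

Among the terms with one or two propagators, all cancel or have zero trace except $-(|Y|^2*\rho)(\mathbf r)$ in $\mathrm{tr}\,\hat K^{-1}$. Since $Y$ is radial and $\rho\in C^{1,1/2}$, this term equals $-I\rho+O(\omega^{D/2-11/4})$.

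Combining the two ranges,

$$
|F(\omega;\phi)-F(\omega;\tilde\phi)|\le C\,d(\phi,\tilde\phi)\times
\begin{cases}l_\omega^3,&\omega\le\omega_1,\\ \omega^{-5/4},&\omega\ge\omega_1.\end{cases} \tag{24}
$$

The right-hand side is integrable, and $F(\omega;1)=0$. Together with Eq. (20), this proves Result 1.

### 3. Large separations

Put $r_c=\ln^2R$ and $\epsilon=r_c/R$. In this part, $\lesssim$ and $O(\cdot)$ allow fixed powers of $\ln R$. "Negligible" means smaller than every power of $1/R$.

*Separating the clouds.* Cut off each one-impurity deviation $\phi_j-1$ smoothly and radially between $r_c-1$ and $r_c$. It is then supported in a ball $B_j$ of radius $r_c$. Add these deviations to $1$.

By Eq. (19), the resulting profiles solve the one-impurity and $\mathcal N$-impurity equations with negligible residuals. By Eqs. (20) and (24), using them changes the one-loop energies negligibly. It also changes $\alpha_j$ and $\beta_j$ negligibly, as follows by using the minimizers of Eqs. (6) and (7) as trial functions for the other profile.

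The functional $\mathcal E$ is exactly additive on the cut profiles. Cutting at $R/3$ instead of $r_c$ proves that the mean-field interaction is $O(ne^{-\gamma R})$, after decreasing $\gamma$ if necessary.

From now on we use the profiles cut at $r_c$. For them $W=\sum_jW_j$, and the second line of Eq. (5) is additive. On $\bigoplus_jL^2(B_j)$, let $\mathcal G$ be the off-diagonal part of $G$ and let $\mathcal G_d$ be its diagonal part. Define

$$
\mathcal T=\mathrm{diag}(T_j),\qquad T_j=W_j-W_j\hat K_j^{-1}W_j .
$$

Then $1+GW=(1+\mathcal G\mathcal T)(1+\mathcal G_dW)$. We use the product rule [18]

$$
{\det}_2[(1+X)(1+X')]={\det}_2(1+X)\,{\det}_2(1+X')\,e^{-\mathrm{Tr}XX'}.
$$

Here the trace vanishes, because one factor is diagonal and the other is off-diagonal. The nonadditive part of $F$ is consequently

$$
\ln{\det}_2(1+\mathcal G\mathcal T)-\ln{\det}_2(1+\mathcal G_A\mathcal T_A). \tag{25}
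$$

*Selecting the frequencies.* The operator $\mathcal T_A$ is bounded, and $G_A$ decays at a rate at least $\sqrt{1+\omega}/C$. The second term of Eq. (25) therefore has a negligible integral. By Eq. (24), the range $\omega<R^{-2D-2}$ contributes $O(R^{-2D-2})$.

Factorize the denominator of $G$ as

$$
k^2(k^2+1)+\omega^2=(k^2+\kappa^2)(k^2+\tilde\kappa^2),\qquad \kappa^2+\tilde\kappa^2=1,\quad\kappa\tilde\kappa=\omega .
$$

Both roots have real part at least $\frac12\min(\omega,\sqrt\omega)$. The entries of $G$ are combinations of $Y_{\tilde\kappa}$ and $Y_\kappa*Y_{\tilde\kappa}$. Their coefficients, and also $\|\mathcal T\|$, are polynomially bounded in $\omega$ and $1/\omega$. Since $\epsilon R=\ln^2R$, the range $\omega>\epsilon$ is negligible.

In the remaining range $R^{-2D-2}\le\omega\le\epsilon$ we have $\kappa=\omega[1+O(\epsilon^2)]$, and

$$
G=Z\big(-\mathbf e\mathbf e^TY_\kappa+\tilde{\mathbf e}\tilde{\mathbf e}^TY_{\tilde\kappa}\big),
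$$

with $Z=(1-4\omega^2)^{-1/2}$, $\mathbf e=(-\kappa,\tilde\kappa)$ and $\tilde{\mathbf e}=(\tilde\kappa,-\kappa)$.

Equation (22) gives $\|\mathcal T\|\lesssim1$ and $\|\mathcal G\mathcal T\|_{\rm HS}\lesssim1$. The term with $Y_{\tilde\kappa}$ is exponentially small in $R$ between different balls. We may drop it, because [18]

$$
|{\det}_2(1+X)-{\det}_2(1+X')|\le\|X-X'\|_{\rm HS}\,e^{C(1+\|X\|_{\rm HS}+\|X'\|_{\rm HS})^2}.
$$

*The phonon scattering amplitude.* Let $\mathcal H_j$ be the Hilbert space of solutions of $\nabla^2\theta=\kappa^2\theta$ in $B_j$, with

$$
\|\theta\|^2=\sum_{k=0}^4\epsilon^{-2k}\|\partial^k\theta\|^2_{L^2(B_j)} .
$$

Sobolev's inequality gives $|\partial^k\theta|\le C\epsilon^k\|\theta\|$ for $k\le2$. We claim that, for $\theta,\theta'$ of unit norm,

$$
t_j(\theta',\theta)\equiv-Z\langle\mathbf e\theta',T_j\mathbf e\theta\rangle=\big[\alpha_j\omega^2\theta'\theta+\beta_j\nabla\theta'\cdot\nabla\theta\big]_{\mathbf r_j}+O(\epsilon^3). \tag{26}
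$$

Drop the index $j$ and put the centre at the origin. Write

$$
f=\mathbf e\theta=(u,v),\qquad \tilde f=(0,\eta v),\qquad s=Wf+\hat K\tilde f .
$$

Using $\nabla^2\eta=U\phi$, we find

$$
s_u=(U+\rho-1)u+\omega\eta v,\qquad s_v=2\nabla\phi\cdot\nabla v+\eta\nabla^2v .
$$

Substitution of $Wf=s-\hat K\tilde f$ in the definition of $T$ gives

$$
\langle f',Tf\rangle=\langle f',Wf\rangle+\langle Wf',\tilde f\rangle+\langle\tilde f',s\rangle-\langle s',\hat K^{-1}s\rangle .
$$

Integrating by parts and using $\nabla^2v=\kappa^2v$, we obtain the exact identity

$$
-\langle f',Tf\rangle=\int\Big[(\rho-1)\nabla v'\cdot\nabla v+2\kappa^2\eta v'v-(U+\rho-1)u'u\Big]+\langle s',\hat K^{-1}s\rangle. \tag{27}
$$

Put $\mathbf p=\nabla\theta(0)$ and $\zeta=\phi-U-\rho$. In the norm $\|\cdot\|_*$,

$$
s_u=\omega\theta(0)\zeta+O(\epsilon^2),\qquad \hat s=2\mathbf p\cdot\nabla\phi+O(\epsilon^2).
$$

By Eqs. (21) and (22), the right-hand side of Eq. (27) equals, up to $O(\epsilon^3)$,

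$$
\begin{aligned}
&\omega^2\theta'(0)\theta(0)\Big\{\int(2\eta-U-\rho+1)+\langle\zeta,M^{-1}\zeta\rangle\Big\}\\
&\quad+\mathbf p'\cdot\mathbf p\int(\rho-1)-4\langle\mathbf p'\cdot\nabla\phi,\,\mathcal S^{-1}\,\mathbf p\cdot\nabla\phi\rangle .
\end{aligned}\tag{28}
$$

To identify the first line, substitute $w=(1+z)/\phi$ in Eq. (6). The functional becomes

$$
\langle z,Mz\rangle-2\langle\zeta,z\rangle+\int(U+\rho-1-2\eta).
$$

Minimizing over $z$ shows that the expression in braces is $\alpha$.

For the second line, use

$$
4\langle\mathbf p\cdot\nabla\phi,\mathcal S^{-1}\mathbf p\cdot\nabla\phi\rangle=\max_\chi\Big\{-\!\int\big[2(\rho-1)\mathbf p\cdot\nabla\chi+\rho|\nabla\chi|^2\big]-\omega^2\langle\phi\chi,M^{-1}\phi\chi\rangle\Big\}.
$$

Without the last term, the maximum is $|\mathbf p|^2[\int(\rho-1)-\beta]$ by Eq. (7). This is an upper bound.

The corresponding maximizer has $\|\nabla\chi\|_2\le C|\mathbf p|$ and is a dipole field outside $B_j$. Hence $|\chi|\lesssim|\mathbf p|\,r^{1-D}$ there, and $\|\chi\|_{L^2(B_j)}\lesssim|\mathbf p|$ by Poincaré's inequality. Cutting it off at $r\sim1/\epsilon$ gives a trial function that loses only $O(|\mathbf p|^2\epsilon^2)$, including the $\omega^2$ term.

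By polarization, the second line of Eq. (28) is $\beta\,\mathbf p'\cdot\mathbf p+O(\epsilon^4)$. This proves Eq. (26).

*Summing the scattering series.* For $i\ne j$, the kernel $Y_\kappa(\mathbf r-\mathbf r')$ belongs to $\mathcal H_i\otimes\mathcal H_j$ with norm $\lesssim R^{2-D}$. Equation (26) gives $\|t_j\|\lesssim\epsilon^2$. The operator $Yt$ on $\bigoplus_j\mathcal H_j$ therefore has Hilbert–Schmidt norm $\lesssim R^{-D}$.

Its powers of order two and higher have the same traces as those of the phonon part of $\mathcal G\mathcal T$, so the two determinants coincide. Terms of order three and higher sum to $O(R^{-3D})$. Thus

$$
\ln{\det}_2(1+\mathcal G\mathcal T)=-\sum_{i<j}\Big[\alpha_i\alpha_j\kappa^4Y_\kappa^2+(\alpha_i\beta_j+\alpha_j\beta_i)\kappa^2|\nabla Y_\kappa|^2+\beta_i\beta_j|\nabla\nabla Y_\kappa|^2\Big]+O(R^{-2D-1}), \tag{29}
$$

with the kernels evaluated at $R_{ij}$. The error integrates to $O(R^{-2D-2})$. Within this error we may replace $d\omega$ by $d\kappa$ and extend the integral to $(0,\infty)$.

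Set $z=\kappa R_{ij}$. For $D=3$ the three functions in Eq. (29) are $e^{-2z}/(16\pi^2R_{ij}^6)$ times

$$
z^4,\qquad z^2(1+z)^2,\qquad z^4+4z^3+10z^2+12z+6 .
$$

With the weight $e^{-2z}$, these integrate to $3/4$, $7/4$ and $43/4$.

For $D=2$ the functions are $z^4/(4\pi^2R_{ij}^4)$ times $K_0^2$, $K_1^2$ and $(K_0^2+K_2^2)/2$, where $K_\nu(z)$ is the modified Bessel function. The formula

$$
\int_0^\infty z^4K_\nu^2\,dz=\tfrac16\,\Gamma(\tfrac52)^2\,\Gamma(\tfrac52+\nu)\,\Gamma(\tfrac52-\nu)
$$

gives $\pi^2/512$ times $27$, $45$ and $171$. Multiplication by $1/(2\pi R_{ij})$ completes the proof of Result 2.

### 4. The resonant impurity

Here constants are independent of $b$. We have $\lambda=O(b^{2/3})$, and Eq. (14) reads $q^3/2r_*=1+q/a_I$. Its positive root is unique, simple and of order $b^{1/3}$.

*The profile.* The function $f=\phi/h$ satisfies

$$
\nabla\cdot(h^2\nabla f)=h\phi\big[\lambda\Phi_b+\tfrac12(\rho-1)\big]. \tag{30}
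$$

Since $f'\to1$ at infinity, integration gives

$$
\tfrac12\int h\phi(\rho-1)=4\pi-\lambda\int\Phi_bh\phi. \tag{31}
$$

Because $b^2|U|\le C$, Harnack's inequality makes $f$ comparable to $f_b=f(b)$ for $r\le b$. Since $\rho\ge1$, Eq. (31) then implies $f_b^3/b\le C(1+f_bb^{-1/3})$. Hence $f_b=O(b^{1/3})$. Integrating Eq. (30) from the origin now gives $|f'|\le C$ for $r\le b$.

For $r\ge b$, the function $y=f-r=r(\phi-1)\ge0$ obeys

$$
y''=y+\frac{3y^2}{2r}+\frac{y^3}{2r^2}. \tag{32}
$$

It is convex and decays, so $|y'|\le C$ and $y\le y(b)e^{b-r}$.

Put $r_1=b^{1/2}$. Then $f=f_b+O(r_1)$ for $r\le r_1$, while the region $r>r_1$ contributes $o(1)$ to Eq. (31). That equation becomes

$$
f_b^3/2r_*=1+f_b/a_I+o(1),
$$

so $f_b=q[1+o(1)]$.

The Dirichlet Green function of $-\partial_r^2+1$ on $(b,\infty)$ is bounded by $\min(r',1)$. The nonlinear terms in Eq. (32) therefore change $y$ by $O(q^2+q^3|\ln b|)$. It follows that $y=qe^{-r}+o(q)$ uniformly, with $y\le Cqe^{-r}$.

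*The constant $\beta$.* These estimates give $\int(\rho-1)=8\pi q[1+o(1)]$. The two bounds in Eq. (8) differ by

$$
\int(\rho-1)^2/\rho\le4\int(\phi-1)^2=O(q^2).
$$

Thus $\beta=8\pi q[1+o(1)]$, which is the first formula in Eq. (15).

*The constant $\alpha$.* Put $\Gamma_0=1+q/a_I$. We have

$$
\int_{r<r_1}\rho^2=8\pi q\Gamma_0+o(q),\qquad \int_{r<r_1}\rho=o(q).
$$

In Eq. (6) take $w=1-(1-w_0)qe^{-r}/(r+q)$, with a constant $w_0$. The first term of the functional contributes $8\pi q\Gamma_0w_0^2+o(q)$ from $r<r_1$, and $O(q^2+q^4/r_1)=o(q)$ from outside. The gradient term contributes $4\pi q(1-w_0)^2+o(q)$. The total is

$$
4\pi q\big[2\Gamma_0w_0^2+(1-w_0)^2\big]+o(q). \tag{33}
$$

For the matching lower bound, let $w$ be the minimizer and set $w_0=w(r_1)$. It is radial, and the value of the functional is $O(q)$.

The Cauchy–Schwarz inequality gives $|w-w_0|^2\le Cr_1/q=o(1)$ on $[b,r_1]$. Poincaré's inequality gives $\int_{r<b}\rho^2[w-w(b)]^2=O(q^3)$. Hence $w_0$ is bounded, and the region $r<r_1$ contributes at least $8\pi q\Gamma_0w_0^2-o(q)$.

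There is also a radius $r_2\in[1,2]$ with $w(r_2)=1+o(1)$. Therefore

$$
\int\rho|\nabla w|^2\ge\frac{4\pi[w(r_2)-w_0]^2}{\int_{r_1}^{r_2}dr/f^2}\ge4\pi q(1-w_0)^2-o(q).
$$

So Eq. (33) is also a lower bound. Minimizing over $w_0$ gives

$$
\alpha=-\frac{8\pi q\,\Gamma_0}{1+2\Gamma_0}+o(q),
$$

which proves Result 3.
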